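# $gg\to ZZ$: a convergent two-loop high-energy expansion for all transverse momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-loop top quark contribution to $gg\to ZZ$, at any order of the expansion in the $Z$ boson virtualities. We prove that the high-energy expansion of all 20 form factors converges for $p_T>2m_t$, and that this radius is sharp. An explicit conformal map turns the same coefficients into a series which converges geometrically for every $p_T>0$ above the top quark threshold. A variant of the map covers the region below the threshold.

## 1 Introduction

Gluon fusion is an important source of $Z$ boson pairs at the LHC. At large invariant mass its top quark contribution interferes with off-shell Higgs production, and so enters the indirect determination of the Higgs boson width [1]. The one-loop amplitude has long been known [2].

The first two-loop results were large-$m_t$ expansions [3]. Davies, Mishima, Steinhauser and Wellmann [4] computed the high-energy expansion of all form factors through $m_t^{32}m_Z^4$. They inferred a radius of convergence from the one-loop result, and used Padé approximants to reach $p_T\approx150$ GeV. Numerical two-loop amplitudes followed [5], as did combinations of high-energy and forward expansions [6]. The most advanced analytic calculation reaches $m_t^{100}$ and allows for off-shell $Z$ bosons [7]; it is implemented in ggxy [8].

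In these works the convergence of the high-energy approximation is tested numerically. We know of no proof of the two-loop radius, and of no resummation proved to converge beyond it. The general theory of Padé approximants gives convergence in capacity [9], which guarantees nothing at a prescribed point. In practice the approximants become unstable at small $p_T$, where a second expansion is used instead [7].

In this paper we prove the two-loop radius of convergence and construct a resummation which converges at every physical point with $p_T\ne0$ and $s\neq4m_t^2$. Its only input is the high-energy coefficients. As in Ref. [4], we omit light-quark loops and double-triangle diagrams. All statements hold order by order in the $Z$ boson virtualities.

Two known ideas are used. The first is to map the series multiplying each logarithm conformally [10]; related changes of variable appear in Refs. [11, 12]. The second is to detect singularities by a change of the Euler characteristic [13]. The singular points we obtain have been met in differential equations for master integrals [14, 15]. What we need, and prove, is that no integral of these families has any further singularity on any sheet. This excludes, in particular, poles from the denominators of an integral reduction.

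Section 2 determines the singular points in $m_t^2$. Section 3 derives the radius of convergence and compares it with the leading order. Section 4 constructs the conformal expansion, Section 5 discusses the consequences at NLO, and Section 6 concludes. The Appendices contain the explicit critical values.

## 2 Technical details

### 2.1 High-energy expansion

We set $z=m_t^2$ and expand in the two $Z$ boson virtualities at fixed $s$ and $t$. Throughout, $f(z)$ is any Taylor coefficient of any of the form factors of Ref. [4], at LO or at NLO after renormalization and infrared subtraction. Linear combinations with $z$-independent coefficients, such as helicity amplitudes, are included. The coefficients depend on massless kinematics, so we define

$$
t=-s\sin^2\frac\theta2,\qquad u=-s-t,\qquad p_T^2=\frac{tu}{s},\qquad r=\frac{p_T^2}{4},
\tag{1}
$$

with $s>0$ and $0<\theta<\pi$ fixed. The physical value is $f(m_t^2-i0)$.

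Feynman integrals have regular singularities [16]. In some neighbourhood of $z=0$ we therefore have a finite sum

$$
f(z)=\sum_{j,k}z^{\nu_j}\log^k z\;h_{jk}(z),
\tag{2}
$$

where the $h_{jk}$ are holomorphic and the $\nu_j$ are distinct modulo integers. The Taylor series of the $h_{jk}$ constitute the high-energy expansion. In Refs. [4, 7] the $\nu_j$ are integers and half-integers.

### 2.2 Integral families

A two-loop graph consists of three lines running between two vertices. Two of them, $A$ and $B$, form the top quark loop. The third, $C$, is a gluon line to which only external gluons attach. We label a family by the numbers of legs on $(A,B,C)$:

- class I: $(2,1,1)$ and $(1,1,2)$;
- class II: $(3,1,0)$ and $(3,0,1)$;
- class III: $(2,2,0)$ and $(2,0,2)$.

Self-energy insertions, four-gluon vertices and the Higgs-mediated triangles arise from these by contracting or squaring propagators. One-loop integrals arise, up to a power of $z$, by contracting $C$ in $(3,1,0)$.

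Let $x_1,\dots,x_7$ be the Feynman parameters, and let the weight $\alpha_A,\alpha_B,\alpha_C$ of a line be the sum of its parameters. The Symanzik polynomials are

$$
U=\alpha_A\alpha_B+\alpha_C(\alpha_A+\alpha_B),\qquad F=U\,[\,z(\alpha_A+\alpha_B)-\Phi\,],
\tag{3}
$$

where $U\Phi$ is the usual sum over two-forests. In each graph we number the legs as convenient and put $(a,b,c)=(s_{12},s_{13},s_{14})$. This is a permutation of $(s,t,u)$, so $a+b+c=0$. If $C$ carries two legs, then $a=s$.

In classes I and II, let $w$ be the weight of the line with the most legs. These legs are $1,2,\dots$, and the parameters along the line are $y_0,y_1,\dots$, with $\sum y_e=w$. The other two weights are $\alpha',\alpha''$, and we define

$$
\lambda=\frac{\alpha'+\alpha''}{U},\qquad \rho=\frac{\alpha'\alpha''}{U}=1-w\lambda,\qquad \bar\rho=1-\rho .
\tag{4}
$$

If leg $i$ is alone on its line, $\xi_i$ is the fraction of that line's weight lying behind it. The two-forests give

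$$
\begin{aligned}
\Phi_{\rm I}&=\lambda a\,y_0y_2+\rho\,(y_0D_0+y_1D_1+y_2D_2),\\
\Phi_{\rm II}&=\lambda(a\,y_0y_2+c\,y_1y_3)+\rho\,[\,c\,\xi_4y_1+a(1-\xi_4)y_2\,],
\end{aligned}
\tag{5}
$$

with

$$
D_0=a\xi_3\xi_4,\qquad D_1=D_0+b\xi_3+c\xi_4,\qquad D_2=a(1-\xi_3)(1-\xi_4).
$$

In class III, legs $1,2$ lie on a line with parameters $y_e$ and weight $w$. Legs $3,4$ lie on a line with parameters $y'_e$ and weight $w'$. The third line has weight $v$, and

$$
U\Phi_{\rm III}=a\,[(w'+v)y_0y_2+(w+v)y_0'y_2'+v(y_0y_2'+y_2y_0')]+b\,v\,y_1y_1' .
\tag{6}
$$

### 2.3 Analytic continuation in the top quark mass

The only term of $U\Phi$ with two gluon parameters is $s\,y_0y_2(\alpha_A+\alpha_B)$, present when $C$ carries both gluons. This remains true for non-zero virtualities. For $x_e>0$, every other term is bounded by a multiple of $U(\alpha_A+\alpha_B)$.

For $\operatorname{Im}z<0$ we have $\operatorname{Im}F=U(\alpha_A+\alpha_B)\operatorname{Im}z$. It follows that $|F|$ is bounded above and below by multiples of one polynomial with positive coefficients. The bound survives small complex virtualities, which justifies their Taylor expansion under the integral sign.

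Let $P_k$ run over $F$, $U$, $\alpha_A+\alpha_B$ and the weights of the lines carrying exactly one leg. In the chart $x_7=1$ define

$$
I(z)=\int_{x_e>0}\prod_e x_e^{\sigma_e}\frac{dx_e}{x_e}\prod_kP_k^{\mu_k},
\qquad
X_z=\{x\in(\mathbb C^*)^6:\ \text{all }P_k\neq0\}.
\tag{7}
$$

Numerators and derivatives with respect to the virtualities only shift the exponents by integers. Hence $f$ is a finite linear combination of Laurent coefficients of such integrals in their exponents. The coefficients of the combination are polynomials in $z$ and $\log z$.

The following lemma is a form of the Euler characteristic criterion [13]. We include a proof because we need non-generic exponents.

**Lemma 1.** *Let $\Sigma$ be a finite set, and suppose that the Euler characteristic $\chi(X_z)$ is constant for $z\notin\Sigma$. Then all Laurent coefficients of $I$ continue from $\operatorname{Im}z<0$ along every path avoiding $\Sigma$.*

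*Proof.* Take a smooth toric compactification adapted to the Newton polytopes of the $P_k$. By the bound above, the integrand is locally a monomial times a non-vanishing function on the closure of the integration domain. Replacing the boundary segments by small circles [17] gives

$$
I(z)=\frac{J(z)}{\prod_j(e^{2\pi i\ell_j}-1)} .
$$

Here $J$ is an integral over a compact twisted cycle in $X_z$ and is entire in the exponents. The $\ell_j$ are linear forms in the exponents, independent of $z$.

Outside a finite set $\Sigma'\supset\Sigma$, the family $X_z$ is a locally trivial fibration [18]. Transporting the cycle continues $J$ along all paths avoiding $\Sigma'$.

Now let $z_0\in\Sigma'\setminus\Sigma$. For generic exponents, the middle twisted homology of $X_z$ has dimension $|\chi(X_z)|$ and pairs perfectly with algebraic de Rham cohomology [19]. This applies both at $z_0$ and at the nearby $z$.

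Choose bases of cycles and forms at $z_0$. The cycles are compact, so they remain in $X_z$ near $z_0$, and their period matrix remains invertible. Since $\chi$ is constant, they remain a basis. Any branch of $J$ is thus a constant linear combination of integrals over these cycles, and is holomorphic at $z_0$.

The monodromy of $J$ at $z_0$ is entire in the exponents and vanishes on a dense set, so it vanishes identically. The same then holds for the principal part at $z_0$. Finally, Laurent coefficients of $I$ are Cauchy integrals over $z$-independent contours in the exponents, and inherit the continuation. ∎

### 2.4 Singular points

**Theorem 1.** *Every $f$ continues analytically from $\operatorname{Im}z<0$ along any path avoiding*

$$
\Sigma=\Big\{0,\,-\frac s4,\,-\frac s{16}\Big\}\ \cup\ \Big\{\frac a4,\ -\frac{bc}{4a},\ \text{roots of }a(z-b)^2=4b^2z\Big\},
\tag{8}
$$

*where $(a,b,c)$ runs over the permutations of $(s,t,u)$.*

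*Proof.* We show that $\chi(X_z)$ is constant outside $\Sigma$. Normalize $\alpha_A+\alpha_B=1$. Then $X_z$ is the complement of $\{\Phi=z\}$ in a fixed variety.

At fixed weights, $\Phi$ has degree at most two in the remaining variables. These range over an affine space from which the hyperplanes $y_e=0$, $y_e'=0$ and $\xi_i=0,1$ are removed. We call the affine space itself, and any intersection of these hyperplanes, a *face*. By inclusion and exclusion it suffices to treat each face separately.

If $\Phi$ has no critical point on a face, its level sets there are affine spaces and $\chi=1$. Otherwise $\Phi=\Lambda+\zeta_1^2+\dots+\zeta_n^2$ in suitable coordinates, where $\Lambda$ is the critical value and $n$ the rank of the Hessian. Then

$$
\chi(\{\Phi=z\})=1-(-1)^n+(-1)^n[z=\Lambda],
\tag{9}
$$

where the bracket is $1$ if the equality holds and $0$ otherwise. All dependence on $z$ therefore comes from the level sets $\Lambda=z$ in the two-dimensional space of weights, counted with the sign $(-1)^n$. Since $z\ne0$, vanishing critical values can be ignored.

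For classes I and II, Appendix A establishes the following facts.

- For $\lambda\neq0$, the non-zero critical values are $\Lambda=\psi(\rho)/\lambda$, with $\psi$ from Table 1.
- Put $\varphi=\psi/\bar\rho$. For $\lambda=0$, a non-zero critical value occurs exactly when $\varphi(1)$ is finite and non-zero, and it equals $w\varphi(1)$.
- For each face the rank $n$ is constant on these loci. One exception at $b=c$ is treated in the Appendix.

Call $z\neq0$ *exceptional* for a rational function of $\rho$ if it is a critical value or the value at $\rho=0$ or $\rho=\infty$. For all other $z\neq0$, the number of preimages in $\mathbb C^*$ is the same.

| $\psi$ | exceptional values of $\psi$ and $\varphi$ | exceptional values of $\psi/(4\rho)$ |
|---|---|---|
| $K$, with $K=\frac a4,\ -\frac{ab}{4c}$ | $K$ | none |
| $K\rho\bar\rho$, with $K=a,\ b,\ -\frac{bc}a,\ -\frac{ac}b$ | $K/4$ | $K/4$ |
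| $a\bar\rho/4$ | $a/4$ | $-a/16$ |
| $a\bar\rho^2/4$ | $a/4$ | $-a/4$ |
| $b\rho(a+c\rho)/a$ | $-\frac{ab}{4c}$, roots of $a(z-b)^2=4b^2z$ | $b/4$ |
| $-\dfrac{abc\,\rho\bar\rho}{a^2-4bc\rho}$ | $\frac a4,\ -\frac{ab}{4c},\ -\frac{ac}{4b}$ | $-\frac{bc}{4a},\ -\frac a{16}$ |

*Table 1: Critical values in class I, up to $b\leftrightarrow c$. Those of class II follow by permuting $a,b,c$.*

*Case $w=\alpha_A$.* For $w\ne1$, $\lambda$ is a Möbius function of $\alpha_C$, with $\lambda=1$ at $\alpha_C=\infty$. The space of weights is thus

$$
\{(w,\lambda)\in\mathbb C^2:\ w\neq1,\ \lambda\neq1,\ \rho\neq0\}.
$$

The level set is parametrized by $\rho$ through $\lambda=\psi/z$ and $w=z/\varphi$. The line $\lambda=0$ supplies the point $\rho=1$ when $\varphi(1)$ is finite and non-zero. The conditions $\lambda,w\neq1$ remove the solutions of $\psi=z$ and of $\varphi=z$, which are disjoint for $\rho\neq0$. Its Euler characteristic is therefore

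$$
\text{const}-\#\{\rho\in\mathbb C^*:\psi=z\}-\#\{\rho\in\mathbb C^*:\varphi=z\}.
$$

It can change only at the values in the second column.

*Case $w=\alpha_C$.* Here $a=s$, $\lambda=1/U\neq0$ and $\alpha_A(1-\alpha_A)=\rho/\lambda\neq0$. The level set is a double cover of a fixed punctured $\rho$-line, branched where $\psi/(4\rho)=z$. Its Euler characteristic can change only at the values in the third column.

All these values lie in $\Sigma$. Appendix B shows that class III adds no others, and Lemma 1 completes the proof. ∎

As a check, the three types of points in the second set of Eq. (8) are the zeros of the square roots in Eq. (37) of Ref. [14]. The points $-s/4$ and $-s/16$ occur in the differential equations of Ref. [15].

## 3 Radius of convergence and comparison at leading order

We first pass from $f$ to the coefficient functions in Eq. (2).

**Lemma 2.** *Let $\Omega\subset\mathbb C$ be a simply connected domain with $\Omega\cap\Sigma=\{0\}$. Then every $h_{jk}$ is holomorphic in $\Omega$.*

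*Proof.* Let $M$ denote continuation once around $z=0$. The part $f_j$ of Eq. (2) with exponent $\nu_j$ is the projection of $f$ on a generalized eigenspace of $M$. It is therefore a polynomial in $M$ applied to $f$.

On $f_j$, the operator $L=\log(e^{-2\pi i\nu_j}M)/(2\pi i)$ is also a polynomial in $M$, and it differentiates with respect to the explicit $\log z$. By Taylor's formula,

$$
z^{\nu_j}h_{jk}=\frac1{k!}\sum_{l\ge0}\frac{(-\log z)^l}{l!}\,L^{k+l}f_j ,
$$

where the sum is finite. Theorem 1 thus continues $h_{jk}$ along every path in $\Omega\setminus\{0\}$. The fundamental group of this set is generated by a small loop around $0$, which leaves $h_{jk}$ unchanged. ∎

Next we locate the points of $\Sigma$. Note that $r\le s/16$ and $4r\le\min(|t|,|u|)$. Hence

$$
\frac t4,\quad \frac u4,\quad -\frac s4,\quad -\frac s{16},\quad -\frac{tu}{4s},\quad -\frac{st}{4u},\quad -\frac{su}{4t}
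$$

all lie in $(-\infty,-r]$. The roots of the quadratic in Eq. (8) are

$$
z=\frac{b^2}{a}\Big(1\pm\sqrt{-c/b}\Big)^2 .
$$

For $a=t$ or $a=u$ they are negative. The smaller modulus is

$$
\frac{|ab|}{(\sqrt{|b|}+\sqrt{|c|})^2}\ \ge\ \frac{|ab|}{4s}\ \ge\ r .
$$

For $a=s$ they are complex and have modulus at least $4r$:

$$
z=|u|\,e^{\pm i\theta},\qquad z=|t|\,e^{\pm i(\pi-\theta)} .
\tag{10}
$$

The only positive point of $\Sigma$ is $s/4$. Applying Lemma 2 to the disc $|z|<r$ gives our first result.

**Theorem 2.** *The high-energy expansion of every $f$ converges absolutely to $f$ for $p_T>2m_t$.*

The radius is attained at LO, as anticipated in Ref. [4]. For $m_Z=0$, the vector part of the amplitude with four equal incoming helicities is proportional to [20]

$$
1-2z^2\,[D(s,t)+D(s,u)+D(t,u)],
$$

where $D$ is the scalar box with four massive propagators. From its closed form (Eq. (2.6) of Ref. [21]), the coefficient of $\log^2z$ in $D(t,u)$ is

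$$
\frac{2}{tu\sqrt{1+z/r}} .
$$

The corresponding branch points of the other two boxes, $-st/(4u)$ and $-su/(4t)$, are further from the origin. This series therefore has radius exactly $r$.

At NLO the scale $\mu$ enters through a non-zero multiple of $\log\mu^2$ times the LO amplitude [4]. If the NLO series had a larger radius for two values of $\mu$, so would the LO series. The NLO radius of this amplitude is thus exactly $r$ for all $\mu$, with at most one exception.

## 4 Conformal improvement of the high-energy expansion

The nearest real singular points on either side of the origin are $-r$ and $s/4$. We send them to $0$ and $\infty$ with

$$
W(z)=\frac{1+4z/p_T^2}{1-4z/s}.
\tag{11}
$$

All other non-zero real points of $\Sigma$ are mapped to the negative axis. The complex points (10) are not, so Theorem 1 does not justify the usual map of the doubly cut plane. We use the lens $|\arg W|<\beta$ instead.

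With $q=e^{i\theta}$, substitution gives

$$
W(|u|q)=-\frac{(3+\bar q)(5-\bar q)}{4\sin^2(\theta/2)\,(2+q)} .
$$

The four points (10) therefore have $|\arg W|=\pi-\delta(\theta)$ or $\pi-\delta(\pi-\theta)$, where

$$
\delta(\theta)=\big|\arg(2+e^{i\theta})+\arg(3+e^{i\theta})+\arg(5-e^{i\theta})\big| .
$$

The first two arguments are positive and at most $\pi/6$ and $\arcsin\frac13$. The third lies in $[-\arcsin\frac15,0)$. Hence $\delta<\pi/3$. We choose

$$
\beta=\pi-\max\{\delta(\theta),\delta(\pi-\theta)\}>\frac{2\pi}3 .
\tag{12}
$$

The fixed choice $\beta=2\pi/3$ is also allowed at every angle. The lens is mapped onto the unit disc by

$$
\omega=\tanh\Big(\frac{\pi}{4\beta}\log W\Big),
\tag{13}
$$

with inverse

$$
z(\omega)=\frac{s\,p_T^2}{4}\,\frac{W-1}{s+p_T^2W},\qquad W=\Big(\frac{1+\omega}{1-\omega}\Big)^{2\beta/\pi}.
$$

The procedure is as follows.

- Take the first $N+1$ Taylor coefficients of each $h_{jk}$.
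- Substitute $z=z(\omega)$ and re-expand through order $\omega^N$. Since $z(0)=0$, no further coefficients are needed.
- Evaluate these polynomials at $\omega(m_t^2)$ and insert them in Eq. (2), keeping the factors $z^{\nu_j}\log^kz$ exact. Call the result $f_N$.

**Theorem 3.** *For all $s>4m_t^2$ and $0<\theta<\pi$,*

$$
\limsup_{N\to\infty}|f-f_N|^{1/N}\ \le\ \tanh\left(\frac{\pi}{4\beta}\,\log\frac{1+4m_t^2/p_T^2}{1-4m_t^2/s}\right)\ <\ 1 .
\tag{14}
$$

*Proof.* The lens is simply connected and meets $\Sigma$ only in $0$. By Lemma 2, each $h_{jk}(z(\omega))$ is holomorphic for $|\omega|<1$. Equation (2) extends by continuation to the lower half of the lens, and from there to $0<z<s/4$. On this interval $W>1$, so $0<\omega<1$. The Cauchy estimates give Eq. (14). ∎

The construction also works for $s<4m_t^2$. In that case $m_t^2\notin\Sigma$. Since $\Sigma$ is finite, there is a circular arc from $0$ to $m_t^2$ through the lower half-plane which meets $\Sigma$ only in $0$. Prolong it slightly at both ends, to points $z_-$ and $z_+$, and replace Eq. (11) by

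$$
W=\frac{1-z/z_-}{1-z/z_+},
$$

which is positive on the arc. For sufficiently small $\beta$ the lens again meets $\Sigma$ only in $0$. Continuation along the arc reaches the physical value, so the same proof gives geometric convergence with factor $|\omega(m_t^2)|<1$.

## 5 NLO results for $gg\to ZZ$ with virtual top quarks

Theorems 2 and 3 apply to all NLO form factors and helicity amplitudes of Refs. [4, 7], and to every higher order in the virtualities. They also apply to the interference with the exact LO amplitude, which is linear in the two-loop form factors.

Theorem 2 accounts for the behaviour reported in Ref. [4]. There the two deepest truncations agree at $p_T=400$ GeV, separate at $350$ GeV and fail below, while $2m_t\approx346$ GeV.

Table 2 compares the convergence factor per order in $m_t^2$ of the plain series, $4m_t^2/p_T^2$, with that of the mapped series. The entries are values of Eqs. (12) and (14). We have not evaluated any amplitude numerically.

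| $\sqrt s$ [GeV] | $p_T$ [GeV] | $4m_t^2/p_T^2$ | $\beta$ | $\omega$ |
|---|---|---|---|---|
| 1000 | 400 | 0.75 | $140^\circ$ | 0.22 |
| 1000 | 100 | 12.0 | $165^\circ$ | 0.62 |
| 500 | 150 | 5.3 | $144^\circ$ | 0.65 |
| 500 | 50 | 47.8 | $165^\circ$ | 0.84 |
| 360 | 100 | 12.0 | $146^\circ$ | 0.92 |

*Table 2: Convergence factors for $m_t=172.9$ GeV, with $p_T$ as in Eq. (1).*

For $p_T\to0$ we have $\beta\to\pi$ and

$$
1-\omega\simeq\frac{p_T}{m_t}\sqrt{1-\frac{4m_t^2}{s}} .
$$

The number of terms per additional digit thus grows like $m_t/p_T$. The forward expansion remains more economical at very small $p_T$, but it is no longer needed for convergence.

The proofs depend only on the graphs and not on their numerators. They carry over to the two-loop top quark boxes of $gg\to HH$, $gg\to ZH$ and $gg\to\gamma\gamma$. They should not be extrapolated to three loops. The planar three-loop alphabet of Ref. [21] has a letter vanishing at $z=-t^2/s$, which lies inside $|z|<r$ when $|t|<|u|/4$.

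## 6 Conclusions

We have shown that the two-loop form factors of $gg\to ZZ$ can be singular in $m_t^2$, on any sheet, only at the points (8). As a consequence, the high-energy expansion converges for $p_T>2m_t$. Its conformally mapped version converges geometrically at every physical point away from the top quark threshold and the exactly forward and backward directions. Above the threshold, the map and the rate are given in closed form and use only coefficients of the kind already computed.

These results hold for each coefficient of the expansion in the $Z$ boson virtualities. We have not proved the convergence of that expansion itself, for which Refs. [4, 7] give numerical evidence. Equation (14) bounds the asymptotic rate, but not the prefactor of the error.

## A Critical values in classes I and II

Throughout, $\rho\neq0$. For $\lambda\neq0$ we put $\eta_e=\lambda y_e$ and $g=\lambda\Phi$. Then $\sum\eta_e=\bar\rho$, $g$ depends on the weights only through $\rho$, and $\psi$ is the critical value of $g$. This parametrization includes $w=0$. If all $y_e$ are set to zero, then $\Phi=0$ and the face can be ignored.

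### A.1 Class I

Here $g=a\eta_0\eta_2+\rho\sum\eta_eD_e$. Each $\xi_i$ is either free or fixed to $0$ or $1$. We use two symmetries, each accompanied by $b\leftrightarrow c$: the exchange $\xi_3\leftrightarrow\xi_4$, and the reflection $\xi_i\to1-\xi_i$, $\eta_0\leftrightarrow\eta_2$.

*(i) All $\eta_e$ free.* Eliminating $\eta_0$ and $\eta_2$ leaves

$$
g=\rho D_1+\rho^2\frac{bc}{a}(\xi_3-\xi_4)^2 .
$$

With both $\xi_i$ free, the critical value is $-abc\rho\bar\rho/(a^2-4bc\rho)$. The Hessian degenerates only at its pole, where for $b\neq c$ there is no critical point. With $\xi_4=0$ the critical value is $-ab/(4c)$. The corner $(\xi_3,\xi_4)=(1,0)$ gives $b\rho(a+c\rho)/a$, and $(0,0)$ gives zero.

*(ii) $\eta_1=0$.* Put $m_i=2\xi_i-1$. Eliminating $\eta_0$ leaves

$$
g=\frac a4\Big[\bar\rho+\rho\bar\rho\,m_3m_4+\frac{\rho^2}4(m_3+m_4)^2\Big].
$$

With both $\xi_i$ free the critical value is $a\bar\rho/4$, and the Hessian degenerates only at $\rho=1$. With one $\xi_i$ free it is zero. The corners give $a/4$ and $a\bar\rho^2/4$.

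*(iii) $\eta_2=0$.* Now $g=\rho\bar\rho D_1-\rho\eta_0(b\xi_3+c\xi_4)$, and $\eta_0$ imposes $b\xi_3+c\xi_4=0$. The only non-zero critical values occur for $\xi_4=1$ or $\xi_3=1$. They are $-\rho\bar\rho\,ac/b$ and its image under $b\leftrightarrow c$.

*(iv) Only one $\eta_e$ non-zero.* Then $g=\rho\bar\rho D_e$. The non-zero critical values of the $D_e$ are $a,b,c$ at corners, and $-bc/a$ for $D_1$ with both $\xi_i$ free.

In each case the rank is constant wherever the critical value exists and is non-zero, with one exception. For $b=c$, the first entry of (i) becomes $\psi=-a\rho/4$ and its rank drops at $\rho=1$. The part of the level set with $\rho=1$ must then be counted separately. For $w=\alpha_A$ it is one point unless $z=-a/4$. For $w=\alpha_C$ it is two points unless $z=-a/16$. Both values already appear in Table 1.

It remains to treat $\lambda=0$, where $\Phi=\sum y_eD_e$. For $w=0$, homogeneity in $y$ makes all critical values vanish. For $w\neq0$, stationarity in $y$ makes the $D_e$ with unconstrained $y_e$ equal. The non-zero values of $\Lambda/w$ are:

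- in (i), $-abc/(b-c)^2$, for both $\xi_i$ free and $b\ne c$;
- in (ii), $a/4$, for both $\xi_i$ free;
- in (iii) and (iv), the coefficients of $\rho\bar\rho$ found above.

These are exactly the finite non-zero values $\varphi(1)$. Each critical point is non-degenerate, as it is for generic $\rho$, so the rank is unchanged.

### A.2 Class II

Put $\hat\eta_0=\eta_0+\rho(1-\xi_4)$ and $\hat\eta_3=\eta_3+\rho\xi_4$. Then

$$
g=a\hat\eta_0\eta_2+c\,\eta_1\hat\eta_3,\qquad \hat\eta_0+\eta_1+\eta_2+\hat\eta_3=1 .
$$

The image of a face may be subject to $\eta_1=0$ and to $\eta_2=0$. Its other possible constraints are:

- $\hat\eta_0=\rho$ and $\hat\eta_3=0$, separately or together, if $\xi_4=0$;
- their mirror images, if $\xi_4=1$;
- $\hat\eta_0+\hat\eta_3=\rho$, if $\xi_4$ is free.

Up to the mirror symmetry $0\leftrightarrow3$, $1\leftrightarrow2$, $a\leftrightarrow c$, the non-zero critical values are as follows.

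| constraints | $\psi$ |
|---|---|
| none | $-ac/(4b)$ |
| $\eta_1=\hat\eta_3=0$ | $a/4$ |
| $\hat\eta_0=\rho$ | $a\rho(c+b\rho)/c$ |
| $\hat\eta_0=\rho,\ \eta_2=0$ | $c\bar\rho^2/4$ |
| $\hat\eta_0=\rho,\ \eta_1=\hat\eta_3=0$ | $a\rho\bar\rho$ |
| $\hat\eta_0+\hat\eta_3=\rho$ | $-\rho\bar\rho\,ac/b$ |

On every other face, $g$ has either critical value zero or no critical point. The Hessians do not depend on $\rho$.

For $\lambda=0$ we have $\Phi=c\xi_4y_1+a(1-\xi_4)y_2$, and a non-zero critical value requires $y_0=y_3=0$. One finds $\Lambda/w=a$, $c$ and $-ac/b$, at non-degenerate critical points. These are again the values $\varphi(1)$.

## B Critical values in class III

The space of weights is defined by $v\neq0$ and $U\neq0$. We take $z\notin\Sigma$.

### B.1 Faces on which one of $y_0,y_2,y_0',y_2'$ vanishes

By symmetry let $y_2'=0$. For $w'\neq0$, Eq. (6) equals $\Phi_{\rm I}$ with $\xi_4=0$ and $\xi_3=y_1'/w'$, which has been treated. For $w'=0$,

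$$
\Phi=\frac{a\,y_0y_2+y_1'(b\,y_1-a\,y_2)}{w}.
$$

The non-zero critical values are $Kw$, with $K=a/4$ or $K=-ab/(4c)$, and the rank is constant. On the line $w'=0$, the weight $w$ either equals $1$ or is a coordinate ranging over $\mathbb C\setminus\{0\}$ or $\mathbb C\setminus\{0,1\}$. The level set can therefore change only at $z=K\in\Sigma$.

### B.2 The remaining faces

The Hessian in $y_0-y_2$ and $y_0'-y_2'$ has determinant proportional to $1/U$ and is non-degenerate. Eliminating these two variables gives, with $\kappa=(b-c)/a$,

$$
\frac{4\Phi}{a}=w+w'-2(y_1+y_1')+\frac{(w'+v)y_1^2+(w+v)y_1'^2+2\kappa v\,y_1y_1'}{U}.
\tag{15}
$$

We abbreviate $h=a/(4z)$, so that $h\neq0,1$.

*(i) $y_1=y_1'=0$.* Here $\Lambda=a(w+w')/4$. In $(2,2,0)$ this equals $a/4$ and the level set is empty. In $(2,0,2)$ take $w=1-v$. The level set is the $w$-line without the three distinct points $1$ and $\pm h^{-1/2}$.

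*(ii) $y_1'=0$, $y_1$ free.* Here $\Lambda=aw'^2/[4(w'+v)]$, and there is no critical point for $w'+v=0$. On the level set, $v=w'(hw'-1)$. There are three cases.

- If $w+w'=1$, then $U=(h-1)w'^2$. The level set is the $w'$-line without $0$ and $1/h$.
- If $w'+v=1$, it consists of two once-punctured lines.
- If $w+v=1$, then $U=w'^2[h-(hw'-1)^2]$. The level set is the $w'$-line without the four distinct points $0$, $1/h$ and $(1\pm\sqrt h)/h$.

In (i) and (ii) the Euler characteristic is thus independent of $z$.

*(iii) $y_1$ and $y_1'$ free.* The critical value is

$$
\Lambda=\frac{ab\,v\,[\,aU+cv(w+w')\,]}{a^2U+4bc\,v^2},
\tag{16}
$$

and the Hessian degenerates where the denominator vanishes. On that locus a critical point exists only if $w+v=w'+v=\kappa v\neq0$. This is a single *special point*, absent for $b=c$. There the rank is lower by one and the critical value is $z_*=b^2v/(b-c)$. Counting the generic points with sign $+$, the special point contributes $-[z=z_*]$. For $b=c$, all terms $[z=z_*]$ below are omitted.

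In $(2,2,0)$ we have $w+w'=1$ and $w(1-w)=U-v$. The special point has $v_*=a/(4b)$. At fixed $v$, Eq. (16) is a Möbius function of $U$, equal to $a/4$ at $U=0$ and to $bv$ at $U=\infty$. There is thus exactly one admissible $U$ for each $v\notin\{0,v_*,z/b\}$, and none otherwise.

The level set is a double cover of this thrice-punctured line, branched where $U=v+\frac14$. On the branch locus

$$
\Lambda=\frac{abv}{a-4cv}.
$$

At the excluded values $v=0,-\frac14,\infty,v_*$, this function equals $0$, $a/4$, $-ab/(4c)$ and $z_*$. The number of branch points is therefore $1-[z=z_*]$, and the level set has Euler characteristic $-5+[z=z_*]$. The special point cancels the dependence on $z$.

In $(2,0,2)$ take $w=1-v$ and use $(v,U)$ as coordinates, so that $w+w'=U+w^2$. The special point has $v_*=1/\kappa$. At fixed $v$, Eq. (16) is again a Möbius function of $U$, with

$$
\Lambda|_{U=0}=\frac a4(1-v)^2,\qquad \Lambda|_{U=\infty}=\frac{bv(a+cv)}{a}.
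$$

The difference of these two values is $\frac a4(1-\kappa v)^2$. For $v\neq0,v_*$ there is one admissible $U$, unless one of the two values equals $z$. Each of these two equations has two distinct non-zero roots $v$. The point $v_*$ is a root, of both, exactly when $z=z_*$.

The part $v\neq v_*$ therefore contributes $\text{const}+2[z=z_*]$. At $v=v_*$ we have $\Lambda=z_*$ on a twice-punctured line, which contributes $-[z=z_*]$. The special point contributes a further $-[z=z_*]$, so the total is independent of $z$. This completes the proof of Theorem 1.
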